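\documentclass{amsart}
\usepackage{amssymb}
\title[A short proof of the classification of category $\mathcal{J}$]{A Short Proof of the Classification of Category $\mathcal{J}$ Modules for Divergence Zero Vector Fields on a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\begin{document}

\begin{abstract}
Billig and Talboom classified the weight modules of finite rank over Laurent polynomials that carry a compatible action of the divergence zero vector fields on a torus. We give a short and elementary proof of their theorem. Polynomiality of the action is obtained in all dimensions at once from the nilpotency of a single family of difference operators.
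\end{abstract}
\maketitle

\section{Introduction}

Let $A_N=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ be the algebra of functions on an $N$-dimensional torus. Weight modules with compatible actions of $A_N$ and of the vector fields $\operatorname{Der}(A_N)$, and with finite dimensional weight spaces, were classified by Eswara Rao \cite{R} in the irreducible case and by Billig \cite{B} in general. The main step in \cite{B} is to show that $t^rt_a\frac{\partial}{\partial t_a}$ acts through operators that depend polynomially on $r\in\Z^N$.

In \cite{BT} Billig and Talboom solved the same problem for the subalgebra $\mathcal{S}_N$ of divergence zero vector fields, where the modules in question form what is called category $\mathcal{J}$. The case $N=2$ is also studied by Jiang and Lin \cite{JL} and by Guo and Liu \cite{GL}, and Hamiltonian vector fields are treated by Talboom \cite{T}. The result of \cite{BT} has recently been applied to Harish-Chandra modules for $\mathcal{S}_N\ltimes A_N$ in \cite{M}. The purpose of this paper is to give it a simpler proof.

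Write $S_N^+$ for the Lie algebra of divergence zero polynomial vector fields on $\C^N$ that vanish at the origin, $\mathcal{H}$ for the Heisenberg algebra of dimension three, and $\mathfrak{a}_N$ for the abelian Lie algebra of dimension $N$. The following statement is proved, together with the formula for the action, as Theorem \ref{classification}.

\begin{theorem*}[Billig--Talboom]
Fix $\lambda\in\C^N$, and let $\mathcal{J}_\lambda$ consist of the modules in $\mathcal{J}$ whose weights lie in $\lambda+\Z^N$. The functor $U\mapsto A_N\otimes U$ is an equivalence onto $\mathcal{J}_\lambda$ from the category of finite dimensional modules for
\begin{enumerate}
\item[(a)] $S_2^+\oplus\mathcal{H}$, if $N=2$;
\item[(b)] $S_N^+\oplus\mathfrak{a}_N$, if $N\geq3$.
\end{enumerate}
\end{theorem*}

Section 2 identifies $\mathcal{J}_\lambda$ with the category of finite dimensional modules for the Lie algebra $\mathcal{L}$ of fields in $\mathcal{S}_N$ that vanish at one point.

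Section 3 proves that these modules are polynomial. In \cite{BT} this takes a double commutator identity for iterated differences, a patching of quadrants for $N=2$, and an induction on $N$ with divisibility arguments. Here it comes from one observation, Lemma \ref{nilpotent}. The matrix entries of the action lie in a finite dimensional space of functions on $\Z^N$ that is stable under certain difference operators, and on such a space these operators have to be nilpotent. The action is therefore polynomial along every lattice line that misses the origin.

Section 4 deduces the theorem by factoring each representation of $\mathcal{L}$ through a Taylor expansion map. Neither the structure constants of $S_N^+$ nor the irreducibility of its graded components is needed. The only representation theory used in the proof is that of $\mathfrak{sl}_2$. Section 5 recovers the irreducible modules.

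The overall plan, which is to restrict to a weight space, prove polynomiality and read off the coefficients, is that of \cite{B} and \cite{BT}, and the reduction in Section 2 is standard. Playing eigenvectors against finite dimensionality is also an idea of \cite{B}, \cite{JL} and \cite{BT}, and Lemma \ref{truncation} is a variant of its use in \cite{BT}. The choice of a generic skew-symmetric matrix in Proposition \ref{polynomial} imitates the solenoidal subalgebras of Billig and Futorny \cite{BF}. Lemma \ref{potential} and the spanning formula in Section 4 are the classical Euler homotopies for the Koszul and de Rham complexes. We have not found Lemma \ref{nilpotent}, or this derivation of polynomiality, in the literature.

\section{Preliminaries}

Throughout, $N\geq2$. We use the multi-index notation $t^r$, $r^k$, $k!$ and $|k|=k_1+\dots+k_N$, the standard basis $e_1,\dots,e_N$, and the bilinear form $(u,r)=\sum_au_ar_a$ on $\C^N$. A polynomial that vanishes on $\Z^N\setminus\{0\}$ is zero. Consequently the values of a vector-valued polynomial on $\Z^N\setminus\{0\}$ span the same space as its coefficients.

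Put $d_a=t_a\frac{\partial}{\partial t_a}$, and $d_u=\sum_au_ad_a$ for $u\in\C^N$. The Lie algebra $\mathcal{S}_N$ is spanned by the fields $t^rd_u$ with $r\in\Z^N$ and $(u,r)=0$, and
\[
[t^rd_u,t^sd_v]=t^{r+s}d_w,\qquad w=(u,s)v-(v,r)u.
\]
The letter $w$ keeps this meaning below. Note that if $r+s=0$, then $(u,s)=(v,r)=0$ and $w=0$. For $r\neq0$ the vectors $u_{ab}(r)=r_be_a-r_ae_b$ span the hyperplane $r^\perp$, so $\mathcal{S}_N$ is spanned by the $d_a$ and the fields $d_{ab}(r)=t^r(r_bd_a-r_ad_b)$.

\begin{defn}[\cite{BT}]
Category $\mathcal{J}$ consists of the spaces $J$ that are modules for both $\mathcal{S}_N$ and $A_N$ and satisfy the following conditions.
\begin{enumerate}
\item[(J1)] Each $d_a$ is diagonalizable on $J$.
\item[(J2)] As an $A_N$-module, $J$ is free of finite rank.
\item[(J3)] $X(f\xi)=X(f)\xi+f(X\xi)$ for all $X\in\mathcal{S}_N$, $f\in A_N$, $\xi\in J$.
\end{enumerate}
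Morphisms are the linear maps that commute with both actions.
\end{defn}

For $\mu\in\C^N$ let $J_\mu$ be the weight space on which each $d_a$ acts by $\mu_a$. The full subcategory of modules with all weights in $\lambda+\Z^N$ is denoted $\mathcal{J}_\lambda$.

Let $\mathcal{L}\subset\mathcal{S}_N$ be the subalgebra of fields that vanish at $t=(1,\dots,1)$, and put
\[
\ell(u,r)=(t^r-1)d_u\quad\text{for }u\in r^\perp,\qquad \ell_{ab}(r)=\ell(u_{ab}(r),r).
\]
Then $\mathcal{L}$ is the direct sum over $r\neq0$ of the spaces $\ell(r^\perp,r)\cong r^\perp$. Expanding the bracket gives
\begin{equation}\label{bracket}
[\ell(u,r),\ell(v,s)]=\ell(w,r+s)-(u,s)\,\ell(v,s)+(v,r)\,\ell(u,r).
\end{equation}
In a representation $D$ of $\mathcal{L}$, the images of $\ell(u,r)$ and $\ell_{ab}(r)$ will be written $D(u,r)$ and $D_{ab}(r)$.

\begin{lem}\label{reduction}
For a finite dimensional representation $D$ of $\mathcal{L}$ on $U$, the formulas
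\begin{equation}\label{action}
\begin{aligned}
d_a(t^q\otimes\xi)&=(q_a+\lambda_a)\,t^q\otimes\xi,\\
t^rd_u(t^q\otimes\xi)&=t^{q+r}\otimes\big((u,q)+D(u,r)\big)\xi\qquad(r\neq0)
\end{aligned}
\end{equation}
make $A_N\otimes U$ a module in $\mathcal{J}_\lambda$. This is an equivalence between the category of finite dimensional $\mathcal{L}$-modules and $\mathcal{J}_\lambda$.
\end{lem}

\begin{proof}
Let $J\in\mathcal{J}_\lambda$ and $U=J_\lambda$. By (J3), $t^q$ maps $U$ bijectively onto $J_{\lambda+q}$. Hence $J=A_N\otimes U$, and $\dim U<\infty$ by (J2). Since $t^rd_u$ maps $U$ into $J_{\lambda+r}$, (J3) shows that the action has the form \eqref{action} for some operators $D(u,r)\in\End(U)$, $r\neq0$, that are linear in $u$.

For any such family $D(u,r)$, the operators \eqref{action} satisfy (J1)--(J3) and have the correct commutators with the $d_a$. For $r,s\neq0$ the commutator of the operators of $t^rd_u$ and $t^sd_v$ sends $t^q\otimes\xi$ to
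\[
t^{q+r+s}\otimes\Big((w,q)+(u,s)D(v,s)-(v,r)D(u,r)+[D(u,r),D(v,s)]\Big)\xi.
\]
This equals $t^{r+s}d_w(t^q\otimes\xi)$ for all $q$ and $\xi$ exactly when $D$ respects \eqref{bracket}. (If $r+s=0$, both conditions say that $D(u,r)$ and $D(v,s)$ commute.) So \eqref{action} defines a module if and only if $D$ is a representation of $\mathcal{L}$.

Finally, an $A_N$-linear map that preserves weights has the form $1\otimes f$, and it commutes with \eqref{action} if and only if $f$ intertwines the operators $D(u,r)$.
\end{proof}

\section{Polynomial Action}

Let $\omega$ be a skew-symmetric bilinear form on $\C^N$. For $s\in\Z^N$ define operators on functions $f:\Z^N\to\C$ by
\[
(T_sf)(r)=f(r+s),\qquad (M_sf)(r)=\omega(r,s)\big(f(r+s)-f(r)\big).
\]
Since $\omega(s,s)=0$, multiplication by $\omega(\cdot,s)$ commutes with $T_s$. It follows that $M_{-s}=T_s^{-1}M_s$, that this operator commutes with $M_s$, and that
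\begin{equation}\label{powers}
M_s^m=\omega(\cdot,s)^m\,(T_s-1)^m.
\end{equation}

\begin{lem}\label{nilpotent}
If a finite dimensional space $V$ of functions on $\Z^N$ is stable under all the operators $M_s$, then each $M_s$ is nilpotent on $V$.
\end{lem}

\begin{proof}
Suppose that $M_s$ has an eigenvalue $\mu\neq0$ on $V$. The eigenspace is stable under $M_{-s}$, which acts on it as $\mu T_s^{-1}$. So it contains a function $f\neq0$ with $T_sf=\alpha f$ for some $\alpha\in\C$. The equation $M_sf=\mu f$ now reads
\[
(\alpha-1)\,\omega(r,s)f(r)=\mu f(r).
\]
Thus $\alpha\neq1$, and $f$ is supported on the hyperplane $\omega(r,s)=c$, where $c=\mu/(\alpha-1)\neq0$.

Choose $p$ with $f(p)\neq0$. For $n\geq1$ put $q_n=s-np$, so that $\omega(q_n,s)=-nc$ and $\omega(p,q_n)=c$. The function $M_{q_n}f\in V$ is supported on the two hyperplanes $\omega(r,s)=c$ and $\omega(r,s)=(n+1)c$. At the point $p-q_n$ of the second one it takes the value $cf(p)\neq0$. Hence $M_{q_1}f,M_{q_2}f,\dots$ are linearly independent, which contradicts $\dim V<\infty$.
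\end{proof}

For the rest of this section, $D$ is a representation of $\mathcal{L}$ on a finite dimensional space $U$.

\begin{prop}\label{polynomial}
There are $\End(U)$-valued polynomials $P_{ab}$ such that $D_{ab}(r)=P_{ab}(r)$ for all $r\in\Z^N\setminus\{0\}$.
\end{prop}

\begin{proof}
For a complex skew-symmetric matrix $\pi$ put $D_\pi(r)=D(\pi r,r)$. This is linear in $\pi$, and $D_{ab}=D_\pi$ for $\pi=E_{ab}-E_{ba}$, where the $E_{ab}$ are the matrix units. Call $\pi$ \emph{generic} if its entries above the diagonal are linearly independent over $\mathbb{Q}$. If these entries together with $1$ are independent, then $\pi$ and $\pi+E_{ab}-E_{ba}$ are both generic. It is therefore enough to show that $D_\pi$ agrees with a polynomial on $\Z^N\setminus\{0\}$ when $\pi$ is generic. In that case the form
\[
\omega(r,s)=(\pi r,s)=\sum_{a<b}\pi_{ab}(r_bs_a-r_as_b)
\]
is nonzero on every linearly independent pair $r,s\in\Z^N$.

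Taking $u=\pi r$ and $v=\pi s$ in \eqref{bracket} gives $w=\omega(r,s)\,\pi(r+s)$, and so
\[
\omega(r,s)\big(D_\pi(r+s)-D_\pi(r)\big)=[D_\pi(r),D_\pi(s)]+\omega(r,s)D_\pi(s).
\]
Let $V$ be the space of functions of $r$ spanned by the matrix entries of $D_\pi(r)$ and by $r_1,\dots,r_N$. For fixed $s$, the last equation shows that $M_s$ maps the entries of $D_\pi$ into $V$. It also maps a linear function $f$ to the linear function $f(s)\omega(\cdot,s)$. By Lemma \ref{nilpotent}, $M_s^m=0$ on $V$ for $m=\dim V$. A function on $\Z$ whose $m$th difference vanishes is a polynomial of degree less than $m$, so \eqref{powers} gives:
\begin{itemize}
\item[$(*)$] if $r,s\in\Z^N$ are linearly independent, then $D_\pi(r+ns)$ is a polynomial in $n\in\Z$ of degree less than $m$.
\end{itemize}

Let $P$ be the polynomial of degree less than $m$ in each variable that interpolates $D_\pi$ on $\{1,\dots,m\}^N$. Since $N\geq2$, no point of the orthant $\Z_{>0}^N$ is proportional to any $e_a$. Applying $(*)$ with $s=e_1,\dots,e_N$ in turn shows that $D_\pi=P$ on the whole orthant. Given any $r\neq0$, choose $s\in\Z_{>0}^N$ not proportional to $r$. Then $D_\pi(r+ns)$ and $P(r+ns)$ are polynomials in $n$. They agree for large $n$, because $r+ns$ then lies in the orthant. Hence they agree at $n=0$.
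\end{proof}

The next lemma solves the linear relations among the $P_{ab}$. It also shows why $N=2$ is exceptional.

\begin{lem}\label{potential}
There are $\End(U)$-valued polynomials $Q_1,\dots,Q_N$ such that
\[
P_{ab}(r)=r_bQ_a(r)-r_aQ_b(r)+P_{ab}(0).
\]
If $N\geq3$, then $P_{ab}(0)=0$.
\end{lem}

\begin{proof}
For all $a,b,c$ the relations
\[
P_{ab}=-P_{ba},\qquad r_cP_{ab}+r_aP_{bc}+r_bP_{ca}=0
\]
hold, because the vectors $u_{ab}(r)$ satisfy them. They also hold for the homogeneous components $P^{[n]}_{ab}$ of each degree $n$. Apply $\partial/\partial r_c$ to the second relation and sum over $c$. By Euler's formula,
\[
(N+n-2)\,P^{[n]}_{ab}=r_b\sum_c\frac{\partial P^{[n]}_{ac}}{\partial r_c}-r_a\sum_c\frac{\partial P^{[n]}_{bc}}{\partial r_c}.
\]
For $n=0$ this says that $(N-2)P_{ab}(0)=0$. For $n\geq1$, divide by $N+n-2$ and sum over $n$.
\end{proof}

\section{Classification}

Write $\partial_a=\frac{\partial}{\partial x_a}$ and $\partial_u=\sum_au_a\partial_a$, and give the field $x^k\partial_a$ degree $|k|-1$. Then $S_N^+$ is graded in degrees $0,1,2,\dots$, and its components of degree at least $n$ form an ideal $I_n$. For $j\geq1$ the component of degree $j-1$ is spanned by the fields
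\[
S_{ab}(k)=\partial_b(x^k)\partial_a-\partial_a(x^k)\partial_b,\qquad k\in\Z_{\geq0}^N,\quad|k|=j+1.
\]
Indeed, if $X=\sum_af_a\partial_a$ lies in that component, then
\[
\sum_{a,b}\big(\partial_b(x_bf_a)\partial_a-\partial_a(x_bf_a)\partial_b\big)=(N+j-1)X.
\]
The multinomial formula gives
\begin{equation}\label{generating}
\sum_{|k|=j+1}\frac{r^k}{k!}S_{ab}(k)=\frac{(r,x)^j}{j!}(r_b\partial_a-r_a\partial_b).
\end{equation}

For $N\geq3$ let $\mathfrak{k}=\mathfrak{a}_N$, with basis $C_1,\dots,C_N$. For $N=2$ let $\mathfrak{k}=\mathcal{H}$, with basis $C_1,C_2$ and central element $Z=[C_1,C_2]$. Put $Z_{12}=-Z_{21}=Z$ if $N=2$, and $Z_{ab}=0$ in all other cases. Let $\mathfrak{g}=S_N^+\oplus\mathfrak{k}$.

\begin{lem}\label{taylor}
For each $n\geq1$ there is a surjective homomorphism of Lie algebras $\Phi_n:\mathcal{L}\to\mathfrak{g}/I_n$ such that, for $r\neq0$,
\begin{equation}\label{Phi}
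\Phi_n(\ell_{ab}(r))=\sum_{j=1}^n\frac{(r,x)^j}{j!}(r_b\partial_a-r_a\partial_b)+r_bC_a-r_aC_b+Z_{ab}.
\end{equation}
\end{lem}

\begin{proof}
The substitution $t_a=e^{x_a}$ turns $d_a$ into $\partial_a$, and $\ell(u,r)$ into the formal divergence zero field $(e^{(r,x)}-1)\partial_u$, which vanishes at the origin. Discarding terms of degree at least $n$ gives a homomorphism $\mathcal{L}\to S_N^+/I_n$. This is the first component of $\Phi_n$.

The second component is a map $\mathcal{L}\to\mathfrak{k}$. For $N\geq3$ it sends $\ell(u,r)$ to $\sum_au_aC_a$ when $r\neq0$. It annihilates the right side of \eqref{bracket} by the definition of $w$, so it is a homomorphism. For $N=2$ the $\ell_{12}(r)$ with $r\neq0$ form a basis of $\mathcal{L}$, and \eqref{bracket} becomes
\[
[\ell_{12}(r),\ell_{12}(s)]=(r_1s_2-r_2s_1)\big(\ell_{12}(r)+\ell_{12}(s)-\ell_{12}(r+s)\big).
\]
The assignment $\ell_{12}(r)\mapsto r_2C_1-r_1C_2+Z$ respects this relation, since both sides give $(r_1s_2-r_2s_1)Z$.

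The image of $\Phi_n$ contains the coefficients of the right side of \eqref{Phi}, viewed as a polynomial in $r$. By \eqref{generating}, for $a\neq b$ these include the $S_{ab}(k)$ with $2\leq|k|\leq n+1$, along with $C_a$ and $Z_{ab}$. Such elements span $\mathfrak{g}/I_n$.
\end{proof}

\begin{lem}\label{truncation}
A representation $\rho$ of $\mathfrak{g}$ on a finite dimensional space $U$ vanishes on $I_n$ for all large $n$.
\end{lem}

\begin{proof}
By \eqref{generating}, $I_n$ is spanned by the fields $(r,x)^j\partial_u$ with $j>n$, where $r$ and $u$ are nonzero and $(u,r)=0$. Given such a field, choose linear coordinates $y_1,\dots,y_N$ with $y_1=(r,x)$ and $\partial_{y_2}=\partial_u$. The fields $y_1\partial_{y_2}$, $y_2\partial_{y_1}$ and $h=y_1\partial_{y_1}-y_2\partial_{y_2}$ form a standard $\mathfrak{sl}_2$-triple in $S_N^+$, and
\begin{equation}\label{weight}
[h,y_1^j\partial_{y_2}]=(j+1)\,y_1^j\partial_{y_2}.
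\end{equation}
The eigenvalues of $h$ on a finite dimensional $\mathfrak{sl}_2$-module are integers smaller than the dimension. Applied to the module $\End(U)$, this shows that $\rho(y_1^j\partial_{y_2})=0$ whenever $j\geq(\dim U)^2$.
\end{proof}

\begin{thm}\label{classification}
Let $\lambda\in\C^N$. Let $\mathfrak{g}=S_2^+\oplus\mathcal{H}$ if $N=2$, and $\mathfrak{g}=S_N^+\oplus\mathfrak{a}_N$ if $N\geq3$. The functor $(U,\rho)\mapsto A_N\otimes U$ is an equivalence between the category of finite dimensional $\mathfrak{g}$-modules and $\mathcal{J}_\lambda$. Here $d_a(t^q\otimes\xi)=(q_a+\lambda_a)t^q\otimes\xi$, and for $r\neq0$,
\begin{multline}\label{final}
d_{ab}(r)(t^q\otimes\xi)=(r_bq_a-r_aq_b)\,t^{q+r}\otimes\xi\\
+t^{q+r}\otimes\Big(\sum_{|k|\geq2}\frac{r^k}{k!}\rho(S_{ab}(k))+r_b\rho(C_a)-r_a\rho(C_b)+\rho(Z_{ab})\Big)\xi.
\end{multline}
\end{thm}

\begin{proof}
By Lemmas \ref{taylor} and \ref{truncation}, a finite dimensional representation $\rho$ of $\mathfrak{g}$ gives a representation $\rho\circ\Phi_n$ of $\mathcal{L}$, which is the same for all large $n$. Substituting it in \eqref{action} and using \eqref{generating} yields \eqref{final}. In view of Lemma \ref{reduction}, it remains to prove that $\rho\mapsto\rho\circ\Phi_n$ is an equivalence onto the finite dimensional representations of $\mathcal{L}$. This functor is fully faithful because the $\Phi_n$ are surjective.

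Now let $D$ be any finite dimensional representation of $\mathcal{L}$ on $U$. Take $P_{ab}$ and $Q_a$ from Proposition \ref{polynomial} and Lemma \ref{potential}. Choose $n\geq1$ at least as large as the degrees of all the $Q_a$, and write
\[
Q_a(r)=\sum_k\frac{r^k}{k!}Q_a^{(k)}.
\]
Define a linear map on all polynomial vector fields by $x^k\partial_a\mapsto Q_a^{(k)}$, and let $\rho$ be its restriction to $S_N^+$. It vanishes on $I_n$. Extend $\rho$ linearly to $\mathfrak{g}$ by setting $\rho(C_a)=Q_a^{(0)}$ and, if $N=2$, $\rho(Z)=P_{12}(0)$. Since $(r,x)^j/j!=\sum_{|k|=j}r^kx^k/k!$, formula \eqref{Phi} and Lemma \ref{potential} give
\[
\rho\big(\Phi_n(\ell_{ab}(r))\big)=r_bQ_a(r)-r_aQ_b(r)+P_{ab}(0)=D_{ab}(r)\qquad(r\neq0).
\]
Thus $D=\rho\circ\Phi_n$ as linear maps. As $D$ is a homomorphism and $\Phi_n$ is a surjective homomorphism, $\rho$ is a homomorphism on $\mathfrak{g}/I_n$. So $\rho$ is a representation of $\mathfrak{g}$ that gives $D$.
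\end{proof}

For $N=2$ the elements $C_1,C_2$ are called $X,Y$ in \cite{BT}. The displayed action in the arXiv version of that paper has the term $r_1\rho(X)-r_2\rho(Y)$. The definitions of $\rho(X)$ and $\rho(Y)$ given there lead to $r_2\rho(X)-r_1\rho(Y)$, in agreement with \eqref{final}.

\section{Irreducible Tensor Modules}

The description of the irreducible modules in \cite{BT} follows by the argument used there. It rests on a standard fact \cite[Ch.~I, \S5, no.~3]{Bo}: if $\mathfrak{f}$ is a finite dimensional complex Lie algebra, then $[\mathfrak{f},\operatorname{Rad}\mathfrak{f}]$ acts by zero on every finite dimensional irreducible $\mathfrak{f}$-module. We identify $S_N^+/I_1$ with $\mathfrak{sl}_N$ through $x_a\partial_b\mapsto E_{ab}$.

\begin{cor}
Up to isomorphism, the irreducible modules in $\mathcal{J}_\lambda$ are in bijection with the pairs $(\varphi,\mu)$, where $\varphi$ is a finite dimensional irreducible representation of $\mathfrak{sl}_N$ on a space $U$ and $\mu\in\C^N$. On the corresponding module $A_N\otimes U$, the field $d_a$ acts as in Theorem \ref{classification}, and for $r\neq0$,
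\[
t^rd_u(t^q\otimes\xi)=t^{q+r}\otimes\Big((u,q+\mu)+\varphi\Big(\sum_{a,b}r_au_bE_{ab}\Big)\Big)\xi.
\]
\end{cor}

\begin{proof}
A submodule of $A_N\otimes U$ is a sum of weight spaces, so it has the form $A_N\otimes U'$ and lies in $\mathcal{J}_\lambda$. By Theorem \ref{classification}, the irreducible modules therefore come from the irreducible representations $\rho$ of $\mathfrak{g}$. Each of these factors through some $\mathfrak{f}=\mathfrak{g}/I_n$. The radical of $\mathfrak{f}$ contains the nilpotent ideal $I_1/I_n\oplus\mathfrak{k}$. Hence $[\mathfrak{f},\operatorname{Rad}\mathfrak{f}]$ contains $I_1/I_n$ by \eqref{weight}, and it contains $Z=[C_1,C_2]$ when $N=2$. So $\rho$ factors through $\mathfrak{sl}_N\oplus\mathfrak{a}_N$. By Schur's lemma each $C_a$ acts by a scalar $\mu_a$, and the formula follows from \eqref{action} and \eqref{Phi}.
\end{proof}

\end{document}
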